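\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pre}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cat}{Cat}
\DeclareMathOperator{\CSS}{CSS}
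\DeclareMathOperator{\gaunt}{Gaunt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\thy}{Thy}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Prod}{Prod}

\title{A short proof of the unicity of the theory of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick and Schommer-Pries showed that the $\infty$-categories satisfying their axioms for $(\infty,n)$-categories form a space equivalent to $B(\Z/2)^n$. We give a short, self-contained proof. The axioms are checked directly for complete Segal $\Theta_n$-spaces, with no auxiliary model and no appeal to cartesian closedness. The combinatorial input is an induction on the subsets of a finite poset.
\end{abstract}

\maketitle

\section{Introduction}

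An $(\infty,n)$-category ought to be assembled from the cells $C_0,\dots,C_n$, and the simplest gluings of cells ought to have the same result as they do for strict $n$-categories. Clark Barwick and Christopher Schommer-Pries \cite{BSP} turned these expectations into five axioms on a presentable $\infty$-category $\CC$ containing the compact gaunt $n$-categories. In outline:
\begin{enumerate}[{C.}1]
\item The compact gaunt $n$-categories are dense in $\CC$.
\item The cells generate $\CC$ under colimits.
\item Fiber products over a cell distribute over colimits.
\item Finitely many specified squares are pushouts in $\CC$.
\item There is a cell-preserving left adjoint from $\CC$ to anything else that satisfies the first four axioms.
\end{enumerate}
The precise statements are in \S\ref{sec:axioms}. The $\infty$-categories that satisfy them, and the equivalences between these, form a space $\thy_{(\infty,n)}$. Our purpose is to reprove the main result of \cite{BSP}.

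\begin{theorem}[Unicity; Barwick--Schommer-Pries]\label{thm:main}
For every $n\geq0$, there is an equivalence $\thy_{(\infty,n)}\simeq B(\Z/2)^n$.
\end{theorem}

We work throughout with one model, Charles Rezk's complete Segal $\Theta_n$-spaces. Only Axiom C.3 presents a real difficulty for this model. The point that resolves it is that the objects of a fiber product $\theta\times_{C_k}\theta'$, with $\theta,\theta'\in\Theta_n$, form a finite poset, and that the fiber product is freely generated along each chain of this poset. One can therefore take it apart one object at a time (Lemma~\ref{lem:segal}).

Beyond the elementary properties of strict $n$-categories and Segal spaces, we assume only general facts about presheaves, localizations and dense functors. These are stated in \ref{rec:loc} and \ref{rec:dense}.

\subsection*{Other approaches to unicity}
The proof in \cite{BSP} builds a model for the occasion. It first shows that gaunt $n$-categories over a cell form a cartesian closed category, by describing them as iterated correspondences. It then enlarges $\Theta_n$ to a category $\Upsilon_n$, and compares a localization of presheaves on $\Upsilon_n$ with a coreflective subcategory of a second localized presheaf category. To find the autoequivalences, it identifies the $0$-truncated objects with gaunt $n$-categories and classifies the autoequivalences of those. None of these steps is needed here.

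That $\Theta_n$-spaces satisfy the axioms is a further theorem in \cite[\S\S11, 13]{BSP}. Its proof there uses the auxiliary model, a recognition principle, and Rezk's results on cartesian products \cite{Rezk}. The present argument yields this further theorem as well, and it recovers cartesian closedness as the case $k=0$ of Theorem~\ref{thm:basechange}. Related base change results for $(\infty,\omega)$-categories have been proved by F\'elix Loubaton \cite{Loubaton}.

Several of our ingredients are borrowed, although we prove all of them. The material of \S\S\ref{sec:strict}--\ref{sec:css} is essentially due to Joyal, Berger \cite{Berger} and Rezk \cite[\S\S4--5]{Rezk}, and the first step of Lemma~\ref{lem:complete} comes from \cite[\S10]{Rezk}. From \cite{BSP} we take the induction through suspensions in Theorem~\ref{thm:basechange}, the idea of producing Segal squares by two base changes in Proposition~\ref{prop:versal}, the formal argument of \S\ref{sec:connected}, and the idea of locating $C_n$ by a retraction in Lemma~\ref{lem:cellsfixed}. Computing autoequivalences on a dense subcategory goes back to To\"en \cite{Toen} and Lurie \cite[\S4.4]{Goodwillie}. Ara, Groth and Guti\'errez \cite{AGG} did this for $\Theta_n$, by way of the $0$-truncated objects. What we add is the direct route through the axioms, together with the elementary proofs of Lemmas~\ref{lem:segal} and~\ref{lem:complete} that make this route short.

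\subsection*{Plan}
Part~1 sets up $\Theta_n$-spaces and proves the theorem on fiber products over a cell. Part~2 states the axioms and then shows, in turn, that $\thy_{(\infty,n)}$ has a point, that it is connected, and that its loopspace is $(\Z/2)^n$.

\part{Preliminaries on $\Theta_n$-spaces}

\section{Strict $n$-categories and their nerves}\label{sec:strict}

\begin{definition}
Let $\cat_0$ be the category of sets, and let $\cat_n$ be the category of small categories enriched in $\cat_{n-1}$. We regard $\cat_{n-1}$ as a full subcategory of $\cat_n$. An object of $\cat_n$ is \emph{gaunt} if, for $1\leq k\leq n$, its only invertible $k$-morphisms are identities. Write $\gaunt_n$ for the category of these and $\gaunt_n^\omega$ for its full subcategory of compact objects.
\end{definition}

A finite gaunt $n$-category is compact, since its composition tables are a finite presentation and $\gaunt_n$ is closed under filtered colimits in $\cat_n$. Finite gaunt $n$-categories are closed under fiber products.

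\begin{notation}
For $A_1,\dots,A_m\in\cat_{n-1}$, let $[m](A_1,\dots,A_m)$ be the strict $n$-category with objects $0,\dots,m$ whose hom from $i$ to $j$ is $A_{i+1}\times\dots\times A_j$ if $i\leq j$ and is empty otherwise. Composition is concatenation, so
\begin{equation}\label{eq:free}
\Hom([m](A_1,\dots,A_m),X)\cong\coprod_{x_0,\dots,x_m}\ \prod_{i=1}^m\Hom(A_i,X(x_{i-1},x_i)).
\end{equation}
The \emph{suspension} of $A$ is $\sigma A=[1](A)$. Let $C_0$ be the terminal object, and put
\[
C_k=\sigma^kC_0,\qquad\partial C_k=\sigma^k\emptyset,\qquad[m]=[m](C_0,\dots,C_0).
\]
The \emph{cell} $C_k$ corepresents $k$-morphisms. The cells $C_0,\dots,C_n$ span a full subcategory $\GG_n\subset\cat_n$.
\end{notation}

\begin{definition}
Let $\Theta_0=\{C_0\}$, and let $\Theta_n\subset\cat_n$ be the full subcategory on the objects $[m](a_1,\dots,a_m)$ with $m\geq0$ and $a_i\in\Theta_{n-1}$. For $\theta,\theta'\in\Theta_n$, let $\theta\vee\theta'\in\Theta_n$ be obtained by concatenating the two lists of labels.
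\end{definition}

By induction, the objects of $\Theta_n$ are nonempty, finite and gaunt. Also by induction, for $k\geq1$, \emph{parallel $k$-morphisms in an object of $\Theta_k$ are equal}.

Write $\pre(\Theta_n)$ for the $\infty$-category of presheaves of spaces on $\Theta_n$.

\begin{lemma}\label{lem:nerve}
The nerve $\nu\colon\cat_n\to\pre(\Theta_n)$, given by $\nu X=\Hom(-,X)$, is fully faithful and preserves limits and coproducts.
\end{lemma}

\begin{proof}
The object $\sigma^j(C_{k-j}\vee C_{k-j})$ of $\Theta_n$ corepresents pairs of $k$-morphisms composable along a $j$-morphism. So a map $\nu X\to\nu Y$ acts on $k$-morphisms compatibly with sources, targets, identities and compositions; that is, it defines a functor $X\to Y$. It is the nerve of this functor, because any $\theta\to Y$ is determined by its composites with the maps $C_k\to\theta$. Limits are clearly preserved, and coproducts are preserved because each $\theta$ is connected.
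\end{proof}

We usually omit $\nu$ from the notation. In Part~1, a pushout $Y\cup^XY'$ is always formed in $\pre(\Theta_n)$. Note that the union of two subobjects of a presheaf of sets is their pushout along their intersection.

\begin{construction}
By \eqref{eq:free}, the nerve of $[m](A_1,\dots,A_m)$ is the presheaf
\begin{equation}\label{eq:V}
[q](b_1,\dots,b_q)\longmapsto\coprod_{\delta\colon[q]\to[m]}\ \prod_{i=1}^q\ \prod_{\delta(i-1)<j\leq\delta(i)}A_j(b_i).
\end{equation}
This expression, with its restriction maps, makes sense for arbitrary simplicial presheaves $A_j$ on $\Theta_{n-1}$, and it respects objectwise equivalences. It therefore extends $[m](-,\dots,-)$ to a functor $\pre(\Theta_{n-1})^m\to\pre(\Theta_n)$. In particular it extends $\sigma$.
\end{construction}

\begin{lemma}\label{lem:formula}
\leavevmode
\begin{enumerate}[(1)]
\item The functor $[m](-,\dots,-)$ preserves weakly contractible colimits in each variable.
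\item The functor $\sigma$ preserves fiber products. The fiber of a suspended map $\sigma A\to\sigma B$ over either object is $C_0$.
\item Naturally in $A,B\in\pre(\Theta_{n-1})$, one has
\[
\sigma A\times\sigma B\simeq[2](A,B)\cup^{\sigma(A\times B)}[2](B,A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each $A_j$ occurs at most once in each summand of \eqref{eq:V}, which gives (1). For $m=1$ the formula reads $\ast\sqcup A(b_1)\sqcup\dots\sqcup A(b_q)\sqcup\ast$, which gives (2). The values of $\sigma A\times\sigma B$ are sums indexed by monotone maps $[q]\to[1]\times[1]$. Every such map lands in one of the two maximal chains, and it lands in both exactly when it lands in the diagonal. The corresponding partial sums are the three terms in (3).
\end{proof}

\begin{notation}\label{not:squares}
We write $(Y\leftarrow X\to Y')\Rightarrow Z$ for a commutative square with first vertex $X$ and last vertex $Z$. Four kinds of squares of strict higher categories will occur:
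\begin{align*}
\Seg(\theta,\theta')&:\quad(\theta\leftarrow C_0\to\theta')\Rightarrow\theta\vee\theta',\\
\Comp&:\quad([3]\leftarrow[1]\sqcup[1]\to[0]\sqcup[0])\Rightarrow[0],\\
\Sum(A)&:\quad(A\leftarrow\emptyset\to A)\Rightarrow A\sqcup A,\\
\Prod(A,B)&:\quad([2](A,B)\leftarrow\sigma(A\times B)\to[2](B,A))\Rightarrow\sigma A\times\sigma B.
\end{align*}
In $\Comp$, the two copies of $[1]$ are the edges $\{0,2\}$ and $\{1,3\}$, and each is collapsed to its own point. By Lemmas~\ref{lem:nerve} and~\ref{lem:formula}, the squares $\sigma^i\Sum(A)$ and $\sigma^i\Prod(A,B)$ are pushouts of presheaves.
\end{notation}

\section{Complete Segal $\Theta_n$-spaces}\label{sec:css}

\begin{recollection}\label{rec:loc}
Let $\A$ be a small category. Colimits in $\pre(\A)$ are universal, that is, preserved by base change. If $S$ is a set of maps in $\pre(\A)$, then the $S$-local objects form a presentable reflective subcategory $S^{-1}\pre(\A)$. The maps inverted by the reflection form the smallest class containing $S$ that is \emph{strongly saturated}: closed under colimits, cobase change and two-out-of-three. A colimit-preserving functor out of $\pre(\A)$ that inverts $S$ descends to one out of $S^{-1}\pre(\A)$. See \cite[5.5.4.15, 5.5.4.20, 6.1.0.6]{HTT}.
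\end{recollection}

\begin{definition}
Let $S_n$ be the set of maps $Y\cup^XY'\to Z$ of $\pre(\Theta_n)$ associated with the squares
\[
\sigma^i\Seg(\theta,\theta')\quad\text{and}\quad\sigma^i\Comp\qquad(0\leq i<n,\quad\theta,\theta'\in\Theta_{n-i}).
\]
Put $\CSS(\Theta_n)=S_n^{-1}\pre(\Theta_n)$. A \emph{weak equivalence} is a map inverted by the reflection onto $\CSS(\Theta_n)$.
\end{definition}

Thus $S_0$ is empty. For $n\geq1$, the set $S_n$ consists of the \emph{Segal maps} $\theta\cup^{C_0}\theta'\to\theta\vee\theta'$, the map
\[
K=[3]\cup^{[1]\sqcup[1]}([0]\sqcup[0])\longrightarrow C_0,
\]
and the suspensions of the maps of $S_{n-1}$.

\begin{lemma}\label{lem:local}
The nerve of a gaunt $n$-category $X$ lies in $\CSS(\Theta_n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nerve}, we must show that $\Hom(-,X)$ carries the defining squares to pullbacks. We have $\Hom(\sigma A,X)=\coprod_{x,y}\Hom(A,X(x,y))$, and each $X(x,y)$ is gaunt, so by induction we need only treat $i=0$. For $\Seg(\theta,\theta')$, use \eqref{eq:free}. For $\Comp$, let $f_1,f_2,f_3$ be composable $1$-morphisms such that $f_2f_1$ and $f_3f_2$ are identities. Then $f_2$ is invertible, so all three are identities.
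\end{proof}

\begin{lemma}\label{lem:we}
\leavevmode
\begin{enumerate}[(1)]
\item For any $A_1,\dots,A_m\in\pre(\Theta_{n-1})$ and $0\leq c\leq m$, the map
\[
[c](A_1,\dots,A_c)\cup^{C_0}[m-c](A_{c+1},\dots,A_m)\to[m](A_1,\dots,A_m)
\]
is a weak equivalence.
\item The functor $[m](-,\dots,-)$ preserves weak equivalences in each variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Any diagram can be made weakly contractible, without changing its colimit, by adjoining an initial vertex whose value is the initial object. So by Lemma~\ref{lem:formula}(1), it suffices to prove (1) when each $A_j$ is representable or empty. The target is then a coproduct of objects of $\Theta_n$. The map is a Segal map over the summand containing $c$, and an isomorphism over the others.

By the same remark, the maps $u$ for which $\sigma u$ is a weak equivalence form a strongly saturated class. This class contains $S_{n-1}$, which proves (2) for $m=1$. The general case follows from (1).
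\end{proof}

\begin{lemma}\label{lem:zigzag}
Every $\theta\in\Theta_n$ is the colimit in $\CSS(\Theta_n)$ of a diagram in $\GG_n$. Hence the cells generate $\CSS(\Theta_n)$ under colimits, and $\map(C_n,-)$ is conservative on $\CSS(\Theta_n)$.
\end{lemma}

\begin{proof}
We show by induction that $\theta$ receives a weak equivalence from the colimit of a finite zigzag of cells. This is clear for $C_0$. For $\theta=[m](a_1,\dots,a_m)$ with $m\geq1$, suspend a zigzag for each $a_i$. By Lemmas~\ref{lem:formula}(1) and~\ref{lem:we}(2), the result is a zigzag for $\sigma a_i$. Each of its cells maps bijectively onto the objects of $\sigma a_i$, so we may join consecutive zigzags by a copy of $C_0$. By Lemma~\ref{lem:we}(1), this gives a zigzag for $\theta$. The remaining claims follow because $\Theta_n$ generates under colimits and every cell is a retract of $C_n$.
\end{proof}

\section{Fiber products over a cell}\label{sec:basechange}

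This section is devoted to the following result.

\begin{theorem}\label{thm:basechange}
Let $u\colon U\to V$ be a weak equivalence in $\pre(\Theta_n)$. For any $0\leq k\leq n$ and any maps $V\to C_k\leftarrow Y$, the map $u\times_{C_k}Y$ is a weak equivalence.
\end{theorem}

We first deal with the two kinds of unsuspended generators.

\begin{lemma}\label{lem:segal}
Theorem~\ref{thm:basechange} holds when $u$ is a Segal map $\theta'\cup^{C_0}\theta''\to\theta'\vee\theta''=\theta$.
\end{lemma}

\begin{proof}
Since colimits are universal, we may assume that $Y\in\Theta_n$. Let $[m]$ and $[l]$ be the ordered sets of objects of $\theta$ and $Y$, and let $c\in[m]$ be the object where $\theta'$ meets $\theta''$. The objects of the strict $n$-category $X=\theta\times_{C_k}Y$ form a subset $P\subseteq[m]\times[l]$, to which we give the product order. The following properties hold in $\theta$, $Y$ and $C_k$, and therefore in $X$: the hom $X(p,q)$ is empty unless $p\leq q$; the hom $X(p,p)$ is terminal; and composition $X(p,q)\times X(q,r)\to X(p,r)$ is an isomorphism for $p\leq q\leq r$.

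For $Q\subseteq P$, let $X_Q$ be the nerve of the full subcategory of $X$ on $Q$. The properties just listed imply:
\begin{enumerate}[(a)]
\item If $Q$ is a chain $p_0<\dots<p_r$, then $X_Q=[r](X(p_0,p_1),\dots,X(p_{r-1},p_r))$.
\item For any functor from an object of $\Theta_n$ to $X$, the objects in its image form a chain.
\end{enumerate}
Let $Q_\leq$, $Q_=$ and $Q_\geq$ be the subsets of $Q$ on which the first coordinate is $\leq c$, $=c$ and $\geq c$. Call $Q$ \emph{good} if the inclusion
\[
u_Q\colon X_{Q_\leq}\cup X_{Q_\geq}\hookrightarrow X_Q
\]
is a weak equivalence. Since $u_P=u\times_{C_k}Y$, our task is to show that $P$ is good.

\smallskip
\emph{Step 1. Let $a\in Q$, and let $R$ be the set of elements of $Q$ comparable with $a$. If $Q\setminus a$, $R$ and $R\setminus a$ are good, then so is $Q$.}

By (b), the presheaf $X_Q$ is the union of $X_{Q\setminus a}$ and $X_R$, whose intersection is $X_{R\setminus a}$. Intersecting with $X_{P_\leq}\cup X_{P_\geq}$ decomposes the source of $u_Q$ in the same way. So $u_Q$ is the pushout of $u_{Q\setminus a}$ and $u_R$ along $u_{R\setminus a}$.

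\smallskip
\emph{Step 2. If some $z\in Q_=$ is comparable with every element of $Q$, then $Q$ is good.}

Induct on the size of $Q$. If $Q$ is not a chain, choose an $a$ that is incomparable with some element of $Q$. The three sets of Step~1 are then smaller than $Q$ and contain $z$, so we are done. If $Q$ is a chain $p_0<\dots<p_r$, then $Q_=$ is a nonempty interval $\{p_s,\dots,p_t\}$. Writing $X_{i,j}=X_{\{p_i,\dots,p_j\}}$, consider
\[
X_{0,s}\cup^{C_0}X_{s,r}\longrightarrow X_{0,t}\cup^{X_{s,t}}X_{s,r}\xrightarrow{\ u_Q\ }X_{0,r}.
\]
The first map is a cobase change of $X_{0,s}\cup^{C_0}X_{s,t}\to X_{0,t}$. By (a) and Lemma~\ref{lem:we}(1), both it and the composite are weak equivalences. Hence so is $u_Q$.

\smallskip
\emph{Step 3. The set $P$ is good.}

On objects, $\theta\to C_k$ is monotone and takes at most two values. So it is constant on $\{0,\dots,c\}$ or on $\{c,\dots,m\}$. We treat the first case; for the second, reverse all inequalities. We show by induction on size that every $Q$ containing $P_\geq$ is good. If $Q=P_\geq$, then $u_Q$ is the identity. Otherwise, choose a maximal element $a=(i,j)$ of $Q\setminus P_\geq$, and let $R$ be as in Step~1. Since $i$ and $c$ have the same image in $C_k$, the pair $z=(c,j)$ lies in $P$, and hence in $R\setminus a$. An element of $R$ that is $\leq a$ is $\leq z$. An element of $R$ that is $>a$ lies in $P_\geq$ by maximality, and so is $\geq z$. Thus $R$ and $R\setminus a$ are good by Step~2. As $Q\setminus a$ is good by induction, Step~1 applies.
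\end{proof}

\begin{lemma}\label{lem:complete}
If $Y=\sigma b$ with $b\in\Theta_{n-1}$, then the projection $K\times Y\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
Fix $Z\in\CSS(\Theta_n)$. We first claim that for any presheaf $B$, restriction to the edge $\{1,2\}$ of $K$,
\[
\map(K\times B,Z)\to\map([1]\times B,Z),
\]
is an inclusion of path components. By Lemma~\ref{lem:segal} with $k=0$, the simplicial space $T_m=\map([m]\times B,Z)$ is a Segal space. It thus has mapping spaces $T(x,y)$, with a composition that is associative and unital up to homotopy. Since $T_3\simeq T_2\times_{T_1}T_2$, the fiber of our map over an edge $e\colon x\to y$ is the product of the fibers of
\[
e\circ-\colon T(y,x)\to T(y,y)\quad\text{and}\quad-\circ e\colon T(y,x)\to T(x,x)
\]
over the identities. If this product is nonempty, then $e$ has a left and a right homotopy inverse. Both maps are then equivalences, so the product is contractible. This proves the claim.

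Taking $B=C_0$, we see that $\map(C_0,Z)\simeq\map(K,Z)$ is a union of components of $\map([1],Z)$. Call the edges in these components \emph{degenerate}.

By Lemma~\ref{lem:formula}(3), we have
\[
[1]\times Y\simeq([1]\vee Y)\cup^Y(Y\vee[1]).
\]
The two copies of $[1]$ on the right are the edges $[1]\times\{0\}$ and $[1]\times\{1\}$. Collapse each of them to a point. In view of the Segal maps for $[1]\vee Y$ and $Y\vee[1]$, all three terms of the pushout then project to $Y$ by weak equivalences, and so the pushout does too. Consequently $\map(Y,Z)$ is the union of those components of $\map([1]\times Y,Z)$ on which both edges are degenerate.

We now have two unions of components
\[
\map(Y,Z)\subseteq\map(K\times Y,Z)\subseteq\map([1]\times Y,Z).
\]
If a map $[1]\times Y\to Z$ extends over $K\times Y$, then its two edges extend over $K$, so they are degenerate. Hence the first inclusion is an equivalence.
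\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basechange}]
We induct on $n$, the case $n=0$ being trivial. The weak equivalences $u$ for which the theorem holds form a strongly saturated class. Indeed, closure under colimits and cobase change follows from universality of colimits. Two-out-of-three holds because $C_k$ is local (Lemma~\ref{lem:local}), so that maps to $C_k$ extend along weak equivalences. By Lemma~\ref{lem:segal}, it remains to treat the cases where $u$ is $K\to C_0$ or $u=\sigma u'$ with $u'\in S_{n-1}$.

As before we may assume that $Y\in\Theta_n$. If $Y=Y'\vee Y''$, apply Lemma~\ref{lem:segal} to this Segal map, taking the fiber product with $U$ and with $V$. This shows that $u\times_{C_k}Y$ is weakly equivalent to the pushout of $u\times_{C_k}Y'$ and $u\times_{C_k}Y''$ along $u\times_{C_k}C_0$. Moreover, any $C_0\to C_k$ is a retract over $C_k$ of a constant map $C_1\to C_k$. So we may assume that $Y=\sigma b$ with $b\in\Theta_{n-1}$. Note that a functor from such an object to $C_k$ is either constant or a suspension.

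Suppose that $V\to C_k$ is constant at an object $x$. Then $u\times_{C_k}Y=u\times Y_x$, where the fiber $Y_x$ is $\emptyset$, $C_0$ or $Y$. Only the last possibility needs an argument. If $u$ is $K\to C_0$, it is Lemma~\ref{lem:complete}. If $u=\sigma u'$, then by Lemma~\ref{lem:formula}(3) the map $u\times Y$ is the pushout of $[2](u',b)$ and $[2](b,u')$ along $\sigma(u'\times b)$. These are weak equivalences by Lemma~\ref{lem:we}(2) and the inductive hypothesis.

Otherwise $u=\sigma u'$ and $V\to C_k$ is a suspension, and we use Lemma~\ref{lem:formula}(2). If $Y\to C_k$ is constant, then $u\times_{C_k}Y$ is the identity of $Y$. If it is a suspension, then $u\times_{C_k}Y=\sigma(u'\times_{C_{k-1}}b)$, which is again a weak equivalence by Lemma~\ref{lem:we}(2) and the inductive hypothesis.
\end{proof}

\begin{corollary}\label{cor:C3}
For any map $X\to C_k$ in $\CSS(\Theta_n)$, the base change functor $\CSS(\Theta_n)_{/C_k}\to\CSS(\Theta_n)_{/X}$ preserves colimits.
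\end{corollary}

\begin{proof}
Let $(Y_\alpha)$ be a diagram over $C_k$, with colimit $U$ in $\pre(\Theta_n)$ and colimit $V$ in $\CSS(\Theta_n)$. Then $U\to V$ is a weak equivalence, hence so is $U\times_{C_k}X\to V\times_{C_k}X$. The source of this map is the presheaf colimit of $(Y_\alpha\times_{C_k}X)$, and its target is local.
\end{proof}

\part{The space of theories}

\section{The axioms}\label{sec:axioms}

\begin{recollection}\label{rec:dense}
Let $\A$ be essentially small and $\CC$ presentable. A fully faithful functor $f\colon\A\to\CC$ is \emph{dense} if it exhibits $\id_\CC$ as the left Kan extension of $f$ along $f$. Equivalently, the restricted Yoneda functor $\CC\to\pre(\A)$ is fully faithful, so that $\CC$ is a localization of $\pre(\A)$. In that case:
\begin{enumerate}[(1)]
\item The functor $f$ preserves all limits that exist in $\A$, because the Yoneda embedding does.
\item Restriction along $f$ is fully faithful on colimit-preserving functors out of $\CC$ \cite[5.1.5.6, 5.5.4.20]{HTT}.
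\item Any essentially small full subcategory of $\CC$ containing $f(\A)$ is dense, by transitivity of Kan extensions \cite[4.3.2.8]{HTT}.
\end{enumerate}
\end{recollection}

\begin{definition}[{\cite[\S7]{BSP}}]
A \emph{theory of $(\infty,n)$-categories} is a presentable $\infty$-category $\CC$, together with a fully faithful functor $f\colon\gaunt_n^\omega\to\CC$, subject to the following axioms.
\begin{enumerate}[{C.}1]
\item The functor $f$ is dense.
\item No proper full subcategory of $\CC$ contains $f(\GG_n)$ and is closed under colimits.
\item For $0\leq k\leq n$ and every map $X\to f(C_k)$, the base change functor $\CC_{/f(C_k)}\to\CC_{/X}$ preserves colimits.
\item The object $f(\emptyset)$ is initial, and $f$ carries the following squares to pushouts, where $i\geq0$:
\begin{enumerate}[(A)]
\item $\sigma^i\Sum(C_0)$ for $i\leq n-2$;
\item $\sigma^i\Seg(C_j,C_j)$ for $1\leq j\leq n-i$;
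\item $\sigma^i\Prod(C_{j-1},C_{k-1})$ for $1\leq j,k\leq n-i$;
\item $\sigma^i\Comp$ for $i<n$.
\end{enumerate}
\item For every such pair $(\D,g)$ satisfying C.1--4, there are a left adjoint $\Phi\colon\CC\to\D$ and a natural transformation $\xi\colon\Phi f\to g$ that is an equivalence on $\GG_n$.
\end{enumerate}
The space $\thy_{(\infty,n)}$ is the $\infty$-groupoid of those $\infty$-categories $\CC$ that admit such an $f$, and all equivalences between them.
\end{definition}

\begin{remark}
Axiom C.4 is the list $S_{00}$ of \cite{BSP}, written in terms of suspensions. The last vertices of the four families are $\partial C_{i+1}$, the strict pushout of two copies of $C_{i+j}$ along $C_i$, the fiber product $C_{i+j}\times_{C_i}C_{i+k}$, and $C_i$. The range printed there for (D) includes $i=n$, but $\sigma^n[3]$ is not an $n$-category, so $f$ is not defined on that square.
\end{remark}

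\section{$\Theta_n$-spaces satisfy the axioms}

\begin{theorem}\label{thm:exists}
The pair $(\CSS(\Theta_n),\nu)$ is a theory of $(\infty,n)$-categories.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:nerve} and~\ref{lem:local}, the nerve embeds $\gaunt_n^\omega$ fully faithfully in $\CSS(\Theta_n)$. Its image contains the dense subcategory $\Theta_n$, so C.1 holds by \ref{rec:dense}(3). Axiom C.2 is Lemma~\ref{lem:zigzag}, and C.3 is Corollary~\ref{cor:C3}. For C.4, the presheaf $\nu\emptyset$ is empty, the squares (A) and (C) are already pushouts of presheaves (\ref{not:squares}), and the squares (B) and (D) are among those defining $S_n$. Axiom C.5 follows from the next proposition.
\end{proof}

\begin{proposition}\label{prop:versal}
If $(\D,g)$ satisfies C.1, C.3 and C.4, then there are a left adjoint $\Phi\colon\CSS(\Theta_n)\to\D$ and a natural transformation $\xi\colon\Phi\nu\to g$ that is an equivalence on $\Theta_n$.
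\end{proposition}

\begin{proof}
Fix $0\leq i<n$. Call a square of finite gaunt $(n-i)$-categories \emph{exact} if $g\sigma^i$ carries it to a pushout. Suppose given an exact square, a functor from its last vertex to $[1]\times[1]$, and functors $H\to[1]$ and $H'\to[1]$ of finite gaunt $(n-i)$-categories. Then \emph{the base change of the square along $H\times H'\to[1]\times[1]$ is exact}. Indeed, it is obtained by two successive base changes over $[1]$. The functor $g\sigma^i$ preserves fiber products, by Lemma~\ref{lem:formula}(2) and \ref{rec:dense}(1), and it sends $[1]$ to $g(C_{i+1})$. So C.3 applies to both base changes. We use this observation twice.

First, $\Seg([1],[1])$ is exact by C.4(B). Embed its last vertex $[2]$ in $[1]\times[1]$ as $(0,0)<(1,0)<(1,1)$. Given $\theta,\theta'\in\Theta_{n-i}$, let $\theta\to[1]$ send only the last object $m$ to $1$, and let $\theta'\to[1]$ send only the first object to $0$. The two edges of $[2]$ pull back to $\theta\times\{0\}$ and $\{m\}\times\theta'$. The whole of $[2]$ pulls back to the full subcategory of $\theta\times\theta'$ that these span, which is $\theta\vee\theta'$. Hence $\Seg(\theta,\theta')$ is exact.

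Second, $\Prod(C_0,C_0)$ is exact by C.4(C). It presents $[1]\times[1]$ as two triangles glued along the diagonal. Map $[1]\times[1]$ to itself by $(\max,\min)$, let $H\to[1]$ be constant at $1$, and let $H'=\{0\}$. The fiber of $(\max,\min)$ over $(1,0)$ consists of the two off-diagonal vertices, so the base change is $\Sum(H)$. Hence $\Sum(H)$ is exact.

Now let $\Phi\colon\pre(\Theta_n)\to\D$ be the colimit-preserving extension of $g|_{\Theta_n}$. Its right adjoint $R$ sends $d$ to $\map(g(-),d)$, so $Rg\simeq\nu$ because $g$ is fully faithful. The counit therefore gives a transformation $\xi\colon\Phi\nu\to g$, which is an equivalence on $\Theta_n$. By C.4 it is also an equivalence on $\partial C_0=\emptyset$. For $i<n$ and $H\in\{[0],[1]\}$, both $\Phi\nu$ and $g$ carry the square
\[
\sigma^i\Sum(H):\quad(\sigma^iH\leftarrow\partial C_i\to\sigma^iH)\Rightarrow\sigma^i(H\sqcup H)
\]
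to a pushout. Since $\sigma^i([0]\sqcup[0])=\partial C_{i+1}$, induction on $i$ shows that $\xi$ is an equivalence on all these objects $\sigma^i(H\sqcup H)$.

Thus $\xi$ is an equivalence on every vertex of the squares $\sigma^i\Seg(\theta,\theta')$ and $\sigma^i\Comp$. The functor $g$ carries these squares to pushouts, by the second paragraph and by C.4(D). Hence $\Phi$ inverts $S_n$ and descends to a left adjoint on $\CSS(\Theta_n)$.
\end{proof}

\section{The space of theories is connected}\label{sec:connected}

From now on we write $\CC=\CSS(\Theta_n)$.

\begin{theorem}\label{thm:connected}
If $(\D,g)$ is a theory of $(\infty,n)$-categories, then $\D\simeq\CC$.
\end{theorem}

\begin{proof}
Axiom C.5 for the two theories provides left adjoints $\Phi\colon\CC\to\D$ and $\Psi\colon\D\to\CC$, with transformations $\Phi\nu\to g$ and $\Psi g\to\nu$ that are invertible on cells. By C.1 and \ref{rec:dense}(2), the composite $\Phi\Psi g\to\Phi\nu\to g$ extends to a transformation $\Phi\Psi\to\id_\D$. The objects on which this is invertible include the cells and are closed under colimits, so it is an equivalence by C.2. Symmetrically, $\Psi\Phi\simeq\id_\CC$.
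\end{proof}

\section{The autoequivalences of the theory}

It remains to compute the space $\Aut(\CC)$ of autoequivalences of $\CC$.

\begin{theorem}\label{thm:aut}
The components of $\Aut(\CC)$ are contractible, and the group $\pi_0\Aut(\CC)$ is isomorphic to $(\Z/2)^n$.
\end{theorem}

We shall use the following description of $\GG_n$, which one reads off by listing the $j$-morphisms of $C_k$. The only split monomorphisms $C_{k-1}\to C_k$ are the source and target inclusions $s_k$ and $t_k$. The map $s_k$ has a unique retraction $r_k$. Every map in $\GG_n$ is a composite of maps $r_j$, followed by a composite of maps $s_j$ and $t_j$. Finally, $C_k$ has exactly $2k+1$ endomorphisms, and all but the identity factor through $\partial C_k$.

\begin{lemma}\label{lem:cellsfixed}
For every autoequivalence $F$ of $\CC$ and every $k\leq n$, there is a unique equivalence $F(C_k)\simeq C_k$.
\end{lemma}

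\begin{proof}
Suppose that a map $x\colon X\to Y$ of $\CC$ does not factor through a monomorphism $M\to Y$. Then $M\times_YX\to X$ is a noninvertible monomorphism. As $\map(C_n,-)$ is conservative, there is a map $y\colon C_n\to X$ such that $xy$ does not factor through $M$.

Apply this to the identity of $F(C_n)$ and the proper subobject $F(\partial C_n)$. We get a map $x\colon C_n\to F(C_n)$ such that $F^{-1}(x)\colon F^{-1}(C_n)\to C_n$ does not factor through $\partial C_n$. Applying it again, we get a map $y\colon C_n\to F^{-1}(C_n)$ such that $F^{-1}(x)\circ y$ does not factor through $\partial C_n$. This composite must be the identity. Hence $x\circ F(y)\simeq\id$, and $F(C_n)$ is a retract of $C_n$.

It follows that each $F(C_k)$ is a retract of $C_n$. It is therefore a presheaf of sets, namely the image of an endomorphism of $C_n$. By the factorization of maps in $\GG_n$, this image is a cell, and counting endomorphisms shows that it is $C_k$. Uniqueness holds because $C_k$ has no nontrivial automorphisms.
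\end{proof}

An autoequivalence therefore permutes each of the pairs $\{s_k,t_k\}$, for $1\leq k\leq n$. This defines a homomorphism
\[
\epsilon\colon\pi_0\Aut(\CC)\to(\Z/2)^n.
\]

\begin{lemma}\label{lem:injective}
The homomorphism $\epsilon$ is injective.
\end{lemma}

\begin{proof}
Suppose that $F$ fixes every $s_k$ and $t_k$. Then it fixes every $r_k$, so it restricts to the identity of $\GG_n$. By Lemma~\ref{lem:zigzag}, we have $F\theta\simeq\theta$ for each $\theta\in\Theta_n$. In particular, $F$ restricts to an endofunctor of $\Theta_n$. Applying $F$ to maps $C_k\to\theta$ gives bijections $\gamma$ from the $k$-morphisms of $\theta$ to those of $F\theta$. They are natural in $\theta$ and commute with sources, targets and identities.

We claim that $\gamma(x\ast_jy)=\gamma x\ast_j\gamma y$ whenever $x$ and $y$ are $k$-morphisms composable along a $j$-morphism. We induct on $k>j$. By naturality, we may assume that $\theta=\sigma^j(C_{k-j}\vee C_{k-j})$. The two sides of the equation are parallel: this is immediate if $k=j+1$, and it follows from the inductive hypothesis if $k>j+1$. Since $F\theta$ is isomorphic to an object of $\Theta_k$, they are equal.

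Thus $\gamma$ is a natural isomorphism $\id\to F$ on $\Theta_n$. By \ref{rec:dense}(2), it extends to an equivalence $\id_\CC\simeq F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Let $\rho_k$ be the involution of $\cat_n$ that reverses the $k$-morphisms. It sends $[m](a_1,\dots,a_m)$ to $[m](a_m,\dots,a_1)$ if $k=1$, and to $[m](\rho_{k-1}a_1,\dots,\rho_{k-1}a_m)$ if $k>1$. It thus preserves $\Theta_n$, and it induces an autoequivalence of $\pre(\Theta_n)$ compatible with $\nu$. This permutes the maps of $S_n$ up to isomorphism, so it restricts to $\CC$. It exchanges $s_j$ and $t_j$ exactly when $j=k$. Hence $\epsilon$ is surjective, and by Lemma~\ref{lem:injective} it is an isomorphism.

It remains to show that $\map(\id_\CC,\id_\CC)$ is contractible. By \ref{rec:dense}(2), this space is the set of natural endomorphisms $\alpha$ of the identity functor of $\Theta_n$. The component $\alpha_{C_0}$ is the identity. If $\alpha_{C_{k-1}}$ is the identity, then $\alpha_{C_k}$ sends the top morphism of $C_k$ to a parallel one, so $\alpha_{C_k}$ is the identity too. By naturality, each $\alpha_\theta$ fixes every map $C_k\to\theta$, and so $\alpha=\id$.
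\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\thy_{(\infty,n)}$ contains the point $\CC$ by Theorem~\ref{thm:exists}, and it is connected by Theorem~\ref{thm:connected}. Its loopspace at $\CC$ is $\Aut(\CC)$, which is the discrete group $(\Z/2)^n$ by Theorem~\ref{thm:aut}.
\end{proof}

\end{document}
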